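\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\oO}{(\varOmega,\alpha)}
\newcommand{\La}{\varLambda}
\newcommand{\De}{\varDelta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cHp}{\mathcal{H}_{pp}(T)}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dif}{\widehat{\gamma_m}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pure point diffraction in a window]
{Dynamical systems of finite local complexity: \\[1mm]
Pure point spectrum from an arbitrarily small part of the diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

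\begin{abstract}
Dynamical systems of weighted point sets of finite local complexity in
$\RR^d$ are considered. If no periodic rows occur, such a system is shown
to have pure point dynamical spectrum as soon as its diffraction is pure
point on some non-empty open set. In the plane, no assumption on rows is
made: the continuous part of the diffraction either has full support or
lives on finitely many families of equally spaced parallel lines.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about how much of a diffraction pattern one has to inspect in
order to decide whether the underlying dynamical system has pure point
spectrum. We study this for weighted point sets of finite local complexity
(FLC) in $\RR^d$. Unless periodic rows of points are present, an arbitrarily
small open set, placed anywhere, turns out to be enough.

\smallskip
The question is natural in the physics of quasicrystals. Pure point
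diffraction is the usual mathematical expression of perfect long range
order. It is a condition on all of reciprocal space, whereas an experiment
records a bounded window. One would therefore like to know whether diffuse
scattering can hide outside the window.

The equivalence of pure point diffraction and pure point dynamical spectrum
was proved by Lee, Moody and Solomyak \cite{LMS} for FLC Delone sets with
uniform cluster frequencies. Gou\'er\'e \cite{Gou} treated point processes.
Baake and Lenz \cite[Thm.~7]{BL} established it for all dynamical systems of
translation bounded measures, without any ergodicity assumption, and showed
that the Bragg peaks then generate the eigenvalues \cite[Thm.~9]{BL}. Later
work of Lenz and Strungaru \cite{LS} and of Lenz and Moody \cite{LM} removed
translation boundedness. All these results need the entire diffraction
measure. For Meyer sets, Strungaru \cite{Str} proved that the continuous
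part of the diffraction is zero or has relatively dense support.

A second line of research concerns spectral gaps, i.e., open sets on which a
Fourier transform vanishes altogether. By theorems of Szeg\H{o} and Helson, a
finitely valued sequence with a spectral gap is periodic. Borichev, Sodin and
Weiss \cite{BSW} give an account of this, treat stationary processes on
$\ZZ$, and ask about higher dimensions; see also \cite{LR}. The corresponding
result for one FLC subset of $\RR$ is due to Iosevich and Kolountzakis
\cite{IK}, see \cite[Thm.~5.1]{KL}. Without FLC, there is no such rigidity.
Bj\"orklund \cite{Bj} has constructed Delone processes whose diffraction is
pure point near the origin and has a continuous component elsewhere.

\smallskip
We now describe our results. A \emph{row} is a relatively dense subset of a
two-sided arithmetic progression. Rows are absent from the Penrose,
Ammann--Beenker and icosahedral model sets, and hence from all their subsets
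and colourings, however disordered. Our main result is
Theorem~\ref{Main} in Section~\ref{SecMain}. It says that, for an FLC system
without rows, in any dimension and with any invariant measure,
\begin{itemize}
\item pure point dynamical spectrum is equivalent to pure point diffraction
      on a single non-empty open set.
\end{itemize}
The Bragg peaks in this open set then generate all eigenvalues. For these
systems, the results of \cite{BL} just mentioned are the case where the open
set is $\RR^d$. We need neither the Meyer property, nor repetitivity, nor
relative denseness.

For $d\ge 2$, the statement fails if rows are allowed, because disordered
rows can scatter into hyperplanes only. In the plane, we show that nothing
else can happen. By Theorem~\ref{MainPlane}, for every FLC system in $\RR^2$,
\begin{itemize}
\item the continuous part of the diffraction has full support or is
      concentrated on finitely many families of equally spaced parallel lines.
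\end{itemize}
We have not been able to prove the analogue of this second statement for
$d\ge 3$.

\smallskip
Both theorems come from a study of differences $\omega-\omega'$ of two
configurations whose Fourier transforms agree in the window. Such a
difference has a spectral gap, but it need not be FLC, since points of
$\omega$ and $\omega'$ may nearly cancel. Thus, the usual pigeonhole argument
is not available. We rescale the near cancellations, which leads to Dirac
combs with derivatives. These are introduced in Section~\ref{SecCombs}. In
Section~\ref{SecGaps}, we show that either the rescaling preserves the gap,
or there is a comb which decays rapidly in a half-space. This rests on the
fact that classical theorems of Ingham and Levinson have complementary
hypotheses. The passage from large balls to half-spaces is familiar from
\cite{BoLi}.

Section~\ref{SecCrit} turns this alternative into an abstract criterion. Its
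conclusion is phrased in terms of products of difference operators, as in
the work of Kari and Szabados \cite{KS} on configurations of low complexity.
The criterion is verified in Section~\ref{SecRows}. In Section~\ref{SecMain},
we combine it with the Stone--Weierstra{\ss} argument of \cite{BL}. Examples
and limitations are discussed in Section~\ref{SecEx}.

\section{Finite local complexity and combs}\label{SecCombs}

In this section, we fix our notation and introduce the objects to be studied.

\smallskip
The open ball of radius $R$ around $x$ is $B_R(x)$. We set $B_R=B_R(0)$, which
is empty for $R\le 0$. For a distribution $\nu$ on $\RR^d$, we write
$\alpha_t\nu=\delta_t\ast\nu$ and $\nabla_{v}\nu=\alpha_v\nu-\nu$, while
$\partial_b$ is the derivative along the vector $b$. A \emph{difference
product} is an operator $\nabla_{v_1}\cdots\nabla_{v_k}$ with $k\ge 0$ and all
$v_i\ne 0$. Fourier transforms are taken with the kernel
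$e^{-2\pi i\xi\cdot x}$. A \emph{limit of} a set, a distribution or a tuple
of such objects is an element of the closure of its translation orbit. An
identity depending on an index $j$ holds \emph{locally} if, on each bounded
set, it holds for all large $j$.

Let $\De\subset\RR^d$ be locally finite. A set $\La$ with $\La-\La\subset\De$
is a \emph{$\De$-set}, and a set is FLC if it is a $\De$-set for some $\De$.
The $\De$-sets, the empty one included, form a compact metrisable space in
the vague topology of their Dirac combs $\delta_\La$. Here, $\La_j\to\La$
means that $\La_j=\La+\varepsilon_j$ locally, for suitable
$\varepsilon_j\to 0$.

Following \cite{BL}, a TMDS $\oO$ is a vaguely closed, translation invariant
set of uniformly translation bounded measures, together with the translation
action.

\begin{definition}
A\/ {\rm TMDS} $\oO$ on\/ $\RR^d$ is an\/ {\em FLC system} if there are a
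locally finite set\/ $\De$ and a finite set\/ $W\subset\CC\setminus\{0\}$ such
that each\/ $\omega\in\varOmega$ has the form\/ $\sum_{x\in\La}c_x\delta_x$
with a\/ $\De$-set\/ $\La$ and\/ $c_x\in W$. A\/ {\em row} with step\/ $v\ne 0$
is a set\/ $\{x+kv: k\in A\}$, where\/ $A$ is relatively dense in\/ $\ZZ$. The
system is\/ {\em without rows} if no\/ $\supp(\omega)$, $\omega\in\varOmega$,
contains a row.
\end{definition}

We call $S\subset\RR^d$ \emph{thin} if, for each $R$, there is an $R'$ such
that every closed ball of radius $R'$ contains an open ball of radius $R$
disjoint from $S$. The following facts are immediate and will be used freely.
\begin{itemize}
\item Finite unions of thin sets are thin. If convergent distributions have
      thin supports, with the same function $R\mapsto R'$, their limit has
      thin support.
\item An FLC set which is not thin has a relatively dense limit.
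\item If $C$ is a relatively dense subset of an FLC set $A$, then
      $A\subset C+F$ with $F$ finite. Hence, if $A,B$ are FLC and some
      $A\cap(B+t)$ is relatively dense, then $A\cup B$ is FLC.
\end{itemize}

By a \emph{family}, we mean a closed, translation invariant collection $\XX$
of $\De$-sets which contains all subsets of its members.

\begin{definition}
For a family\/ $\XX$, let\/ $\cC(s,n)$ be the set of distributions
\[
   \nu \; = \; \sum_{a=1}^{s} p_a(\partial)\,\delta_{\La_a}
\]
with\/ $\La_a\in\XX$ and complex polynomials\/ $p_a$ of degree at most\/ $n$.
These are called\/ {\em combs} over\/ $\XX$. A tempered distribution has
the\/ {\em gap} $U$ if\/ $U$ is non-empty and open and its Fourier transform
vanishes on\/ $U$.
\end{definition}

The union of the $\La_a$ need not be uniformly discrete. As the support of a
comb is locally finite, $q(\partial)$ is injective on combs for each
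polynomial $q\ne 0$. Similarly, if $F_1,\dots,F_t$ are linearly independent
measures with locally finite support, then
\begin{equation}\label{indep}
   \sum_a q_a(\partial)F_a = 0 \quad\Longrightarrow\quad q_1=\dots=q_t=0 ,
\end{equation}
because $\sum_a F_a(\{x\})\,q_a=0$ for each $x$.

We fix $\eta\in C_c^\infty(\RR^d)$ with $\widehat{\eta}>0$ everywhere, and
write $\nu^\circ=\eta\ast\nu$. For a comb $\nu$, this function is bounded
together with all its derivatives, and it determines $\nu$. Boundedness shows
that $\nabla_v^2\nu=0$ implies $\nabla_v\nu=0$. Convergence of combs is meant
in the sense of distributions. It implies locally uniform convergence of the
functions $\nu^\circ$.

The next lemma describes what happens when points collide. We abbreviate
$n^+=ds(n+1)$.

\begin{lemma}\label{Cluster}
Let\/ $g_j$ be distributions of order at most\/ $n$, supported in\/
$\{\varepsilon_{j,1},\dots,\varepsilon_{j,s}\}$, where\/
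$\varepsilon_{j,a}\to 0$. Let\/ $\|g\|$ be the maximum of\/ $|g(x^\beta)|$ over
all\/ $\beta$ with\/ $\beta_1,\dots,\beta_d<s(n+1)$. If\/ $\|g_j\|$ is bounded,
a subsequence converges to some\/ $p(\partial)\delta_0$ with\/
$\deg p\le n^+$, and\/ $\|g_j\|\to\|p(\partial)\delta_0\|$ along it.
\end{lemma}
\begin{proof}
For smooth $\varphi$, let $\pi_j\varphi$ be the tensor product Hermite
interpolation polynomial whose nodes in the $i$-th variable are the $i$-th
coordinates of the $\varepsilon_{j,a}$, each repeated $n+1$ times. It has
degree less than $s(n+1)$ in each variable, and
$g_j(\varphi)=g_j(\pi_j\varphi)$. By continuity of divided differences, its
coefficients converge to the corresponding Taylor coefficients of $\varphi$
at $0$. So, it suffices to make the finitely many numbers $g_j(x^\beta)$
converge.
\end{proof}

\section{Spectral gaps, growth and decay}\label{SecGaps}

For this section and the next, we fix a family $\XX$, a non-empty open set $U$
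and a difference product $P$. We set
\[
   \cG(s,n) \; := \; \{P\nu : \nu\in\cC(s,n),\ P\nu \text{ has the gap } U\}.
\]
A non-decreasing function $w\colon[0,\infty)\to[0,\infty)$ is
\emph{admissible} if $\int_1^\infty w(r)\,r^{-2}\dd r<\infty$. In that case,
$w(Cr+C)+C\log(2+r)$ is admissible as well, for each $C>0$.

\begin{definition}
A sequence\/ $(\nu_j)$ of combs is\/ {\em tame} if\/
$|\nu_j^\circ(x)|\le e^{w(|x|)}$ for all\/ $j$ and\/ $x$, with one admissible\/
$w$. A function\/ $M$ on\/ $\RR$ {\em decays} if\/ $|M(r)|\le Ce^{-cr/\log r}$
for\/ $r\ge 3$, with some\/ $c,C>0$. A comb\/ $\nu$ {\em decays} in the
direction of the unit vector\/ $u$ if\/
$r\mapsto\sup_{x\cdot u=r}|\nu^\circ(x)|$ decays. It\/ {\em decays} if it does
so in some direction.
\end{definition}

We use the same terms for finite tuples of combs, with $|\cdot|$ the maximum
norm. Note that $r\mapsto\sum_{k\ge 0}|M(r+kh)|$ decays whenever $M$ does and
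$h>0$. We first show that gaps survive tame limits.

\begin{lemma}\label{Tame}
If a tame sequence of combs\/ $\nu_j$ with gap\/ $U$ converges to a comb\/
$\nu$, then\/ $\nu$ has the gap\/ $U$.
\end{lemma}
\begin{proof}
We use the construction of Ingham \cite{Ing}. Let $w$ be as in the definition
of tameness, put $w_1(r)=w(2\sqrt{d}\,r)+\sqrt{r}$ and
$n_k=\lceil w_1(2^{k+1})\rceil$. Then $\sum_k n_k2^{-k}<\infty$. Thus,
\[
   \chi(t) \; = \; \prod_{k\ge k_0}
   \Big(\frac{\sin(3\cdot 2^{-k}t)}{3\cdot 2^{-k}t}\Big)^{2n_k}
\]
is non-negative and non-zero, and $\widehat{\chi}$ is supported in an interval
around $0$ which is as small as we like when $k_0$ is large. Moreover,
$\chi(t)\le e^{-w_1(|t|)}$ for $|t|\ge 2^{k_0}$. Given $\xi\in U$, set
$\psi(x)=e^{2\pi i\xi\cdot x}\chi(x_1)\cdots\chi(x_d)$. For large $k_0$, we have
$\widehat{\psi}\in C_c^\infty(U)$ and $\widehat{\psi}(\xi)\ne 0$. Now
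$\psi\ast\nu_j^\circ=0$, and dominated convergence gives $\psi\ast\nu^\circ=0$.
So, $\widehat{\nu}$ vanishes near $\xi$.
\end{proof}

\begin{lemma}\label{Limit}
Let\/ $\mu_j=\sum_{a=1}^s p_{j,a}(\partial)P\delta_{\La_{j,a}}\in\cG(s,n)$ be a
tame sequence with\/ $\La_{j,a}\to\La_a$. Let\/ $t$ be the dimension of the
span of the measures\/ $F_a=P\delta_{\La_a}$. Then, a subsequence converges to
an element of\/ $\cG(t,n^+)$ of the form\/ $\sum_a q_a(\partial)F_a$.
\end{lemma}
\begin{proof}
We may assume that $F_1,\dots,F_t$ is a basis of the span. Locally,
$\La_{j,a}=\La_a+\varepsilon_{j,a}$, and hence
$\mu_j=\sum_{a\le t}g_{j,a}\ast F_a$ with $g_{j,a}$ as in Lemma~\ref{Cluster}.
Suppose that $\max_a\|g_{j,a}\|\to\infty$ along a subsequence. Dividing by this
number and using \eqref{indep}, we obtain a limit $\mu\ne 0$ with
$\mu^\circ=0$, which is impossible. So, the $\|g_{j,a}\|$ are bounded, and
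Lemmas~\ref{Cluster} and~\ref{Tame} apply.
\end{proof}

Decay, on the other hand, allows us to lower the dimension. For a unit vector
$u$, write $\RR^d=u^\perp\times\RR$, and let $\pi$ be the orthogonal projection
onto $u^\perp$. The part of a comb $\nu$ on the hyperplane $\{x\cdot u=r\}$ has
the form $\sum_l\sigma_{r,l}\otimes\delta_r^{(l)}$. We call the $\sigma_{r,l}$
the \emph{sections} of $\nu$. If $\nu\in\cC(s,n)$, they belong to the class
$\cC(s,n)$ over the family $\{\La\in\XX:\La\subset u^\perp\}$ in $u^\perp$.

\begin{lemma}\label{Section}
Let\/ $\nu$ be a comb.
\begin{itemize}
\item[\rm (a)] If\/ $\nu$ has the gap\/ $U$ and decays in the direction\/ $u$,
   it has the gap\/ $U+\RR u$. In particular, $\nu=0$ if\/ $d=1$.
\item[\rm (b)] If\/ $d\ge 2$ and\/ $\nu$ has the gap\/ $U+\RR u$, all its
   sections have the gap\/ $\pi(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Levinson's theorem \cite[Ch.~VII.A]{Koo} states that a finite complex
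measure $\tau$ on $\RR$ vanishes if it has a gap and
$\int_1^\infty r^{-2}\log|\tau|([r,\infty))\dd r=-\infty$. Multiplying by a
Schwartz function whose Fourier transform has small support, we see that a
bounded continuous function on $\RR$ vanishes if it has a gap and decays.

Let $V\times I\subset U$ be an open box and $\widehat{\varphi}\in C_c^\infty(V)$.
The previous statement applies to
$r\mapsto\int\varphi(x'-y')\,\nu^\circ(y',r)\dd y'$ for each $x'\in u^\perp$.
Hence, $\widehat{\nu}$ vanishes on $V\times\RR$.

(b) Let $\widehat{\varphi}\in C_c^\infty(\pi(U))$ and $x'\in u^\perp$. As
$\supp(\nu)$ has bounded density, the sums
$\tau_l=\sum_r(\varphi\ast\sigma_{r,l})(x')\,\delta_r$ are locally finite pure
point measures on $\RR$. The assumption gives $\sum_l\tau_l^{(l)}=0$. Suppose
that $l$ is the largest index with $\tau_l\ne 0$. Integrating $l$ times, we see
that $\tau_l$ is absolutely continuous, which is absurd. So, all
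$\varphi\ast\sigma_{r,l}$ vanish.
\end{proof}

It remains to show that one of the two situations always occurs.

\begin{lemma}\label{Growth}
Let\/ $M_j\colon\RR\to[0,\infty)$, $j\ge 1$, be bounded non-increasing
functions, none of which decays. Then, there are\/ $R_j\ge j$ and an
admissible\/ $w$ such that\/ $M_j(R_j)>0$ and\/
$M_j(R_j-r)\le M_j(R_j)\,e^{w(r)}$ for all\/ $j$ and all\/ $r\ge 0$.
\end{lemma}
\begin{proof}
Fix $j$ and assume, after scaling, that $M_j\le 1$. As $M_j$ does not decay,
$g=-\log M_j$ is finite and $\liminf_{S\to\infty}g(S)\log(S)/S=0$. Since $g$ is
non-negative and non-decreasing,
$\int_{S/2}^S(g(R)-g(R-r))\dd R\le\min(r,S)\,g(S)$. Thus, some $R\in[S/2,S]$
satisfies
\[
   \int_1^\infty\frac{g(R)-g(R-r)}{r^2}\dd r
   \;\le\; \frac{2\,g(S)\,(1+\log S)}{S}\, .
\]
So, we find $R_j\ge j$ such that $w_j(r)=g(R_j)-g(R_j-r)$ satisfies
$\int_1^\infty w_j(r)\,r^{-2}\dd r\le 2^{-j}$. Now, take $w=\sum_j w_j$.
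\end{proof}

\begin{lemma}\label{Zoom}
Let\/ $\RR^d$ act continuously on a compact metric space\/ $Z$, and let\/ $D$ be
a continuous equivariant map from\/ $Z$ to\/ $($tuples of\/$)$ combs. Assume that
no\/ $D(z)\ne 0$ decays. If there is a sequence with\/ $0\ne D(z_j)\to 0$, there
is also one for which\/ $D(z_j)^\circ(0)\ne 0$ and\/ $D(z_j)/|D(z_j)^\circ(0)|$
is tame.
\end{lemma}
\begin{proof}
Let $M_j(R)$ be the supremum of $|D(z)^\circ(0)|$ over all $z$ with
$|D(z)^\circ|\le 1/j$ on $B_R$. For such $z$, equivariance gives
\begin{equation}\label{profile}
   |D(z)^\circ(x)|\;\le\; M_j(R-|x|)\quad\text{for all } x\in\RR^d .
\end{equation}
Suppose that some $M_j$ decays. For the given sequence $(z_i)$, let $R_i$ be
the largest radius with $|D(z_i)^\circ|\le 1/j$ on $B_{R_i}$. Then
$R_i\to\infty$, and $R_i$ is finite by \eqref{profile}, as $D(z_i)\ne 0$. Choose
$x_i$ with $|x_i|=R_i$ and $|D(z_i)^\circ(x_i)|=1/j$. Along a subsequence,
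$\alpha_{-x_i}z_i\to z$ and $-x_i/R_i\to u$. Then $D(z)\ne 0$. Since
$R_i-|x_i+x|\to x\cdot u$, Eq.~\eqref{profile} yields
$|D(z)^\circ(x)|\le M_j(x\cdot u-1)$. So $D(z)$ decays, a contradiction.

Thus, Lemma~\ref{Growth} applies. With its radii $R_j$, choose $z_j$ such that
$|D(z_j)^\circ|\le 1/j$ on $B_{R_j}$ and $|D(z_j)^\circ(0)|\ge M_j(R_j)/2$. Then
$D$ vanishes at each accumulation point of $(z_j)$, so $D(z_j)\to 0$. Tameness
follows from \eqref{profile}.
\end{proof}

\section{An abstract criterion for periodicity}\label{SecCrit}

Given lattices $L_1,\dots,L_k$ of full rank in $\RR^d$, each with a chosen
basis, let $J$ be the tuple of all operators $\nabla_{v_1}\cdots\nabla_{v_k}$
with $v_i$ in the basis of $L_i$. We call $J$ a \emph{lattice operator}, and we
call a comb $\mu$ \emph{crystalline} if $J\mu=0$ for some such $J$. Adding
lattices to the list enlarges the kernel of $J$. Hence, the crystalline combs
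form a vector space. For $q\ne 0$, the comb $q(\partial)\mu$ is crystalline if
and only if $\mu$ is.

\begin{theorem}\label{Criterion}
There is a number\/ $N=N(d,s,n)$, independent of\/ $\XX$, $U$ and\/ $P$, with
the following property. If no non-zero element of\/ $\cG(N,N)$ decays, then a
single lattice operator annihilates all of\/ $\cG(s,n)$.
\end{theorem}

The proof needs four lemmas. In each of them, we meet only finitely many
classes $\cG(s',n')$, with $s',n'$ bounded in terms of $d,s,n$. \emph{For the
remainder of the section, we assume that no non-zero element of these classes
decays.}

We will use the semigroup of ultrafilters on the discrete group $\RR^d$, see
\cite[Chs.~2, 4 and 19]{HS}. For a comb or a bounded uniformly continuous
function $\nu$, put $\fp\nu=\lim_{t\to\fp}\alpha_{-t}\nu$. This operation is
linear and commutes with translations and with convolution by Schwartz
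functions. It preserves gaps and the classes $\cC(s,n)$. We have
$(\fp\fq)\nu=\fp(\fq\nu)$, the map $\fp\mapsto\fp\fq$ is continuous, and every
non-empty closed subsemigroup contains an idempotent. Let $\varSigma_u$ be the
closed subsemigroup of those ultrafilters which contain all half-spaces
$\{t: t\cdot u>r\}$. Its elements annihilate every comb that decays in the
direction $u$.

\begin{lemma}\label{Thin}
An element of\/ $\cG(s,n)$ with thin support is zero.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Suppose that
$\mu=\sum_a p_a(\partial)P\delta_{\La_a}$ is non-zero and has thin support. Let
$Z$ be the orbit closure of $(\La_1,\dots,\La_s)$, and define $D(z)$ by the same
formula as $\mu$. Suitable translates of $\mu$ tend to $0$. So, Lemma~\ref{Zoom}
provides a sequence $(z_j)$, and we may assume that $z_j\to z$. As $D(z)=0$, the
measures $F_a$ belonging to $z$ are linearly dependent by \eqref{indep}. By
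Lemma~\ref{Limit}, a subsequence of the normalised $D(z_j)$ converges to a
non-zero element of $\cG(s-1,n^+)$. Its support is thin, a contradiction.
\end{proof}

\begin{lemma}\label{JDecay}
If\/ $\mu\in\cG(s,n)$, if\/ $J$ is a lattice operator and if\/ $J\mu$ decays,
then\/ $J\mu=0$.
\end{lemma}
\begin{proof}
Let $u$ be the direction of decay, and let $\fp\in\varSigma_u$ be idempotent.
Consider a comb $\nu$ with $\fp\nu=0$ such that $\nabla_v\nu$ decays in the
direction $u$ for all $v$ in a lattice $L$. Choose $v\in L$ with $v\cdot u>0$.
Summing a telescoping series, we see that $\alpha_{-kv}\nu$ converges to a comb
$\nu_0$ as $k\to\infty$, and that $\nu-\nu_0$ decays in the direction $u$.
Moreover, $\nu_0$ is $L$-periodic. So, $\fp\nu_0=\fp\nu=0$ is a translate of
$\nu_0$. This shows that $\nu$ itself decays in the direction $u$.

Now, $\mu'=\mu-\fp\mu\in\cG(2s,n)$ satisfies $\fp\mu'=0$ and $J\mu'=J\mu$.
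Removing one lattice at a time by the above argument, we find that $\mu'$
decays. Hence, $\mu'=0$.
\end{proof}

Let $Z(s,n)$ be the compact space of all tuples $z=(p_a,\La_a)_{a\le s}$ for
which $\deg p_a\le n$, the largest modulus of a coefficient of the $p_a$ is $1$,
and $\mu(z)=\sum_a p_a(\partial)P\delta_{\La_a}$ has the gap $U$. Put $n_0=n$
and $n_{i+1}=n_i+n_i^+$.

\begin{lemma}\label{Open}
If the lattice operator\/ $J$ annihilates\/ $\cG(s-1,n_s)$, then\/
$\{z\in Z(s,n): J\mu(z)=0\}$ is open.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas~\ref{JDecay} and~\ref{Zoom}, there are $z_j\to z$ and
$c_j>0$ such that $\mu_j=\mu(z_j)$ satisfies $J\mu_j\to 0$, while $(c_jJ\mu_j)$ is
tame and $|c_j(J\mu_j)^\circ(0)|=1$. We pass to subsequences without further
notice. Applying Lemma~\ref{Limit} to each component, with $P$ changed
accordingly, we get $c_jJ\mu_j\to G$ for a non-zero tuple $G$ of combs. Let
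$F_a$ and $\varepsilon_{j,a}$ be as in that lemma, for the original $P$.

We eliminate the $F_a$ one by one. At stage $i\in\{0,\dots,s\}$, we will have a
set $A$ of $s-i$ indices, a polynomial $q\ne 0$ and combs $e_j$ with gap $U$
such that
\begin{equation}\label{stage}
   Je_j=q(\partial)J\mu_j \ \text{ on } \RR^d
   \qquad\text{and}\qquad
   e_j=\sum_{a\in A}g_{j,a}\ast F_a \ \text{ locally}.
\end{equation}
Here, the $g_{j,a}$ have order at most $n_i$ and are supported in
$\{\varepsilon_{j,1},\dots,\varepsilon_{j,s}\}$. Since
$c_jJe_j\to q(\partial)G\ne 0$, the $g_{j,a}$, $a\in A$, cannot all vanish for
large $j$. At stage $s$, this is the desired contradiction.

We start with $e_j=\mu_j$. To leave stage $i<s$, we need a comb
$\varrho=\sum_{a\in A}q_a(\partial)F_a$ with gap $U$ and $J\varrho=0$, where the
$q_a$ have degree at most $n_i^+$ and are not all zero. For $i=0$, take
$\varrho=\mu(z)$.

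For $i\ge 1$, Lemma~\ref{Cluster} gives $b_j>0$ with
$b_jg_{j,a}\to q_a(\partial)\delta_0$, where not all $q_a$ vanish. Then
$b_je_j\to\varrho$. As $b_jJe_j$ converges and $c_jJe_j$ has a non-zero limit,
$b_j/c_j$ is bounded. Thus, $(b_jJe_j)$ is tame. Now, a convergent sequence of
combs is tame if its differences along a lattice basis are tame, because any
$x$ can be reached from a fixed fundamental domain in $O(1+|x|)$ steps. Using
this once for each lattice in $J$, we see that $(b_je_j)$ is tame. By
Lemma~\ref{Tame}, $\varrho$ has the gap $U$. So, $\varrho\in\cG(s-1,n_s)$, and
$J\varrho=0$ by assumption.

Finally, choose $a\in A$ with $q_a\ne 0$. The combs
$q_a(\partial)e_j-g_{j,a}\ast\varrho$ have the gap $U$ and satisfy \eqref{stage}
for $A\setminus\{a\}$ and $q_aq$.
\end{proof}

\begin{lemma}\label{Exist}
If all elements of\/ $\cG(s-1,n+1)$ are crystalline, every element of\/
$\cG(s,n)$ has a crystalline limit.
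\end{lemma}
\begin{proof}
Suppose that $\sum_a p_a(\partial)P\delta_{\La_a}\in\cG(s,n)$ has no crystalline
limit.

\smallskip
\emph{Step 1: Blocks.} Consider all limits of $(\La_1,\dots,\La_s)$, together
with all partitions of $\{1,\dots,s\}$ into blocks such that the union of the
sets in each block is FLC. Choose a limit and a partition with the least number
$k$ of blocks, and let $Y$ be the orbit closure of this limit. For $y\in Y$, let
$\mu(y)=\mu_1(y)+\dots+\mu_k(y)$ be the associated comb, split according to the
blocks, and set $S_i(y)=\supp\mu_i(y)$. No $\mu(y)$ is crystalline. As each block
is FLC, $y_j\to y$ implies
\begin{equation}\label{blocks}
   \mu_i(y_j)=\alpha_{\varepsilon_{j,i}}\,\mu_i(y)\ \text{ locally},
   \quad\text{with }\varepsilon_{j,i}\to 0 .
\end{equation}
For all $y\in Y$, the following holds.
\begin{itemize}
\item[(i)] Each $S_i(y)$ is relatively dense.
\item[(ii)] For $i\ne l$ and $t\in\RR^d$, the set $S_i(y)\cap(S_l(y)+t)$ is thin.
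\item[(iii)] If $\sigma=\sum_i\partial_{b_i}\mu_i(y)$ has the gap $U$, then
   $b_1=\dots=b_k$.
\end{itemize}
Indeed, if (i) fails, $\mu_i(y')=0$ for some $y'\in Y$. Then
$\mu(y')\in\cG(s-1,n)$ is crystalline. If (ii) fails, the intersection is
relatively dense for some $y'\in Y$. Since $S_i(y')$ lies in finitely many
translates of the union of the $i$-th block, the blocks $i$ and $l$ of $y'$ can
then be merged, contrary to the choice of $k$. In (iii), we may subtract
$\partial_{b_1}\mu(y)$ and assume $b_1=0$. If $b_l\ne 0$ for some $l$, both
$\sigma$ and $\partial_{b_l}\mu(y)-\sigma$ lie in $\cG(s-1,n+1)$. Then
$\partial_{b_l}\mu(y)$ is crystalline, and so is $\mu(y)$.

\smallskip
\emph{Step 2: A rescaled difference which is not a derivative.} The set
$X=\mu(Y)$ is compact and invariant, and $\partial_b\mu^\circ\ne 0$ for $\mu\in X$
and $b\ne 0$. By compactness and Taylor's formula, there are $R_0,r_0,c,C>0$ with
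\begin{equation}\label{lip}
   c\,|b-b'|\;\le\sup_{B_{R_0}(x)}|\alpha_b\mu^\circ-\alpha_{b'}\mu^\circ|
   \;\le\; C\,|b-b'|
\end{equation}
for all $\mu\in X$, $x\in\RR^d$ and $|b|,|b'|\le r_0$. For a pair $\mu,\mu'\in X$,
define
\[
   \theta(x)\;=\;\min_{|b|\le r_0}\ \sup_{B_{R_0+1}(x)}
   |\mu^\circ-\alpha_b\mu'^{\circ}| ,
\]
and let $b(x)$ be a minimiser. By \eqref{lip}, we have
$c\,|b(x)-b(x')|\le\theta(x)+\theta(x')$ for $|x-x'|\le 1$. Let $M_j(R)$ be the
supremum of $\theta(0)$ over all pairs with $|\mu^\circ-\mu'^\circ|\le 1/j$ on
$B_R$. Such a pair satisfies $\theta(x)\le M_j(R-|x|)$. Summing the increments of
$b$ along the segment from $0$ to $x$, we obtain
\begin{equation}\label{drift}
   \big|(\mu-\alpha_{b(0)}\mu')^\circ(x)\big|
   \;\le\; C'\sum_{0\le l\le|x|}M_j(R-|x|+l)\quad\text{for all } x .
\end{equation}

Suppose that some $M_j$ decays, and let $\mu^{(i)},\mu'^{(i)}$ be sequences in
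$X$ with a common limit. By \eqref{lip}, their minimisers $b(0)$ tend to $0$.
After translating $\mu'^{(i)}$ by $b(0)$, we may therefore take $b(0)=0$ for
large $i$. Let $R_i$ be the largest radius with
$|(\mu^{(i)}-\mu'^{(i)})^\circ|\le 1/j$ on $B_{R_i}$. If infinitely many $R_i$ were
finite, we could move to the boundary as in the proof of Lemma~\ref{Zoom}, with
\eqref{drift} in place of \eqref{profile}. This would give a non-zero decaying
element of $\cG(2s,n)$. So, $R_i=\infty$ for large $i$, and \eqref{drift} gives
$\mu^{(i)}=\mu'^{(i)}$. Consequently, $\{\alpha_b\mu:|b|\le 1\}$ is a neighbourhood
of $\mu$ in $X$, for each $\mu$. Finitely many such sets cover $X$, so the periods
of each $\mu\in X$ are relatively dense. Then $\mu$ is crystalline, a
contradiction.

Thus, Lemma~\ref{Growth} applies. For its radii $R_j$, choose pairs as in the
definition of $M_j(R_j)$ with $\theta_j:=\theta(0)\ge M_j(R_j)/2$. Then $\theta_j$
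and $b(0)$ tend to $0$. Write the $j$-th pair as $\mu=\mu(y_j)$ and
$\alpha_{b(0)}\mu'=\mu(y_j')$. By \eqref{drift},
\[
   D_j \;=\; \big(\mu(y_j)-\mu(y_j')\big)/\theta_j
\]
is tame. Along a subsequence, $(y_j,y_j')\to z_\ast=(y_\ast,y'_\ast)$ with
$\mu(y_\ast)=\mu(y'_\ast)$, and $D_j$ converges to a comb $D$ with gap $U$ by
Lemma~\ref{Limit}. Moreover,
\begin{equation}\label{notder}
   D\ne\partial_b\,\mu(y_\ast)\quad\text{for all } b\in\RR^d .
\end{equation}
Otherwise, $(\mu(y_j)-\alpha_{-\theta_jb}\,\mu(y_j'))/\theta_j$ would tend to $0$,
although $\theta_j$ was defined as a minimum.

\smallskip
\emph{Step 3: A comb with thin support.} Let $Z\subset Y\times Y$ be the orbit
closure of $z_\ast$. The formula for $D$ from Lemma~\ref{Limit} defines a
continuous equivariant map $z\mapsto D(z)$ on $Z$ with $D(z_\ast)=D$. For
$z=(y,y')\in Z$, we have $\mu(y)=\mu(y')$. Call a point \emph{double} if it lies
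in two of the $S_i(y)$ or in two of the $S_l(y')$. By (ii), the double points
form a thin set. Any other point of one of these supports lies in exactly one
$S_i(y)$ and in exactly one $S_l(y')$. We call it \emph{simple of type} $(i,l)$.

By \eqref{blocks}, $D$ is supported on the simple and double points of $z_\ast$.
Near a simple point of type $(i,l)$, we have
$D_j=(\alpha_{\varepsilon_{j,i}}-\alpha_{\varepsilon'_{j,l}})\,\mu(y_\ast)/\theta_j$.
As $D_j$ converges and $b\mapsto\partial_b\mu(y_\ast)$ is injective near this
point, $(\varepsilon'_{j,l}-\varepsilon_{j,i})/\theta_j$ converges to a vector
$b_{il}$. So, for $z=z_\ast$,
\begin{equation}\label{simple}
   D(z)=\partial_{b_{il}}\,\mu(y)\quad
   \text{near each simple point of type } (i,l).
\end{equation}
If $z_j\to z$ in $Z$, then, in a small neighbourhood of a simple point of $z$
and for large $j$, the supports belonging to $z_j$ contain just one point, which
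is simple of the same type. Therefore, \eqref{simple} and the statement on the
support hold for all $z\in Z$.

By (i), for each $z$ and $i$, one of the sets $S_i(y)\cap S_l(y')$ is not thin.
Passing to limits $k$ times, we find $z\in Z$ and indices $l(i)$ such that all
$S_i(y)\cap S_{l(i)}(y')$ are relatively dense. Then $S_i(y)$ lies in finitely
many translates of $S_{l(i)}(y')$. By (ii), $S_i(y)\cap S_l(y')$ is thin for
$l\ne l(i)$. Hence, $D(z)-\sum_i\partial_{b_{i\,l(i)}}\mu_i(y)$ has thin support,
so this expression vanishes at some limit $z_0$ of $z$. By (iii), all
$b_{i\,l(i)}$ are equal to one vector $b$.

Thus, $E(z)=D(z)-\partial_b\mu(y)$ vanishes at $z_0$. By \eqref{notder}, it does
not vanish on the dense orbit of $z_\ast$. Lemmas~\ref{Zoom} and~\ref{Limit}
yield $z_j\to z$ and $c_j>0$ such that $E(z_j)\to 0$ and $c_jE(z_j)\to E_\ast\ne 0$.
Here, $E_\ast\in\cG(2s,n')$ with $n'$ bounded in terms of $d,s,n$. If $z$ has a
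simple point of type $(i,l)$, then $E(z)=0$ and \eqref{simple} force $b_{il}=b$.
So, $E(z_j)$ vanishes in a fixed neighbourhood of this point for large $j$.
Consequently, $E_\ast$ is supported on the double points of $z$, which
contradicts Lemma~\ref{Thin}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Criterion}$]
We use induction on $s$, the case $s=0$ being trivial. Take $N\ge N(d,s-1,n_s)$ so
large that $\cG(N,N)$ contains all classes used above. By induction, one lattice
operator annihilates $\cG(s-1,n_s)$, and this class contains $\cG(s-1,n+1)$. Let
$z\in Z(s,n)$. By Lemma~\ref{Exist}, $J\mu(z')=0$ for some limit $z'$ of $z$ and
some $J$. Adding lattices, we may assume that $J$ annihilates $\cG(s-1,n_s)$. The
set where $J\mu$ vanishes is invariant, and it is open by Lemma~\ref{Open}. So, it
contains $z$. Finitely many of these sets cover $Z(s,n)$, and we combine their
lists of lattices.
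\end{proof}

\section{Relating spectral gaps and rows}\label{SecRows}

We now verify the criterion in two situations. The following observation will be
used several times. If a difference product annihilates $\nu\ne 0$, we can apply
its factors one after the other and stop just before we reach $0$. The result is
non-zero, and it is periodic under the vector of the next factor.

\begin{lemma}\label{Row}
Let\/ $\nu=\sum_a p_a(\partial)\delta_{\La_a}$ be a comb and\/ $Q$ a difference
product such that\/ $Q\nu$ is non-zero and has the period\/ $v\ne 0$. Then, a limit
of some\/ $\La_a$ contains a row with step\/ $v$.
\end{lemma}
\begin{proof}
The support of $Q\nu$ contains a progression $x+\ZZ v$ and is covered by finitely
many translates $\La_a+t$. One of the sets $\{k\in\ZZ: x+kv\in\La_a+t\}$ is
therefore not thin in $\RR$. Translating by suitable multiples of $v$, we obtain a
row in the limit.
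\end{proof}

\begin{theorem}\label{Unique}
For a family\/ $\XX$ in\/ $\RR^d$, the following assertions are equivalent.
\begin{itemize}
\item[\rm (a)] No member of\/ $\XX$ contains a row.
\item[\rm (b)] No non-zero comb over\/ $\XX$ has a gap.
\end{itemize}
\end{theorem}
\begin{proof}
(b) $\Longrightarrow$ (a). If $\XX$ contains a row, a progression $x+\ZZ v$ is a
finite disjoint union of members of $\XX$. Its Dirac comb has a gap.

(a) $\Longrightarrow$ (b). We use induction on $d$, and take $P$ to be the
identity. A decaying comb with a gap vanishes. For $d=1$, this is
Lemma~\ref{Section}(a). For $d\ge 2$, its sections have a gap by
Lemma~\ref{Section}, so they vanish by the induction hypothesis. By
Theorem~\ref{Criterion}, every comb with a gap is thus annihilated by a difference
product. If it were non-zero, Lemma~\ref{Row} would produce a row.
\end{proof}

In the presence of rows, we will remove them by a suitable $P$. This needs some
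care, since $P\nu$ may have a gap which $\nu$ does not have. We start on the line,
where the hypothesis of Theorem~\ref{Criterion} always holds by
Lemma~\ref{Section}(a).

\begin{lemma}\label{Line}
Let a family in\/ $\RR$, numbers\/ $s,n$ and a non-empty open interval\/ $I$ be
given.
\begin{itemize}
\item[\rm (a)] There is a difference product\/ $Q$ such that\/ $Q\sigma=0$
   whenever\/ $\sigma\in\cC(s,n)$ and\/ $Q\sigma$ has the gap\/ $I$.
\item[\rm (b)] There is an\/ $R$ such that\/ $\sigma\in\cC(s,n)$ vanishes if it has
   the gap\/ $I$ and none of its sets\/ $\La_a$ contains two points at distance at
   most\/ $R$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $0\notin I$. By Theorem~\ref{Criterion}, some
$Q=\nabla_{t_1}\cdots\nabla_{t_k}$ annihilates all elements of $\cC(2^ss,n)$ with gap
$I$. Since $\nabla_t^2$ and $\nabla_t$ have the same kernel on combs, we can replace
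commensurate $t_l$ by one common multiple. So, we take them pairwise incommensurate.

Let $\sigma\in\cC(s,n)$ be such that $Q\sigma$ has the gap $I$. Then $Q\sigma$ is
crystalline by Theorem~\ref{Criterion}. Hence, $\sigma$ is annihilated by some
$\nabla_{\tau_1}\cdots\nabla_{\tau_r}$ with pairwise incommensurate $\tau_i$. We
choose $r$ minimal and claim that $r\le s$. If the $i$-th factor is omitted, the
product maps $\sigma$, and thus each limit of $\sigma$, to a non-zero
$\tau_i$-periodic comb. On the line, rows persist in limits. Using Lemma~\ref{Row}
$r$ times, we find one limit of $(\La_1,\dots,\La_s)$ in which each $\tau_i$ is the
step of a row in one of the $s$ sets. Two rows in one FLC subset of $\RR$ have
commensurate steps, because the signed distance from a point of the first to a
nearest point of the second takes only finitely many values. This proves the claim.

Let $Q'$ be the product of those $\nabla_{t_l}$ for which $t_l$ is commensurate with
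some $\tau_i$. There are at most $s$ of them, so $Q'\sigma\in\cC(2^ss,n)$. The support
of $\widehat{\sigma}$ lies in $\bigcup_i\tau_i^{-1}\ZZ$, where the symbols of the
other factors of $Q$ vanish only at $0$. Thus, $Q'\sigma$ has the gap $I$. It follows
that $QQ'\sigma=0$, hence $Q^2\sigma=0$ and $Q\sigma=0$.

(b) Otherwise, take counterexamples $\sigma_j$ for $R=j$, scaled and translated so
that $\|\sigma_j^\circ\|_\infty=1$ and $|\sigma_j^\circ(0)|\ge 1/2$. Lemma~\ref{Limit}
gives a non-zero comb with a gap and finite support. This is impossible, as its
Fourier transform is entire.
\end{proof}

\begin{theorem}\label{Plane}
Let\/ $d\le 2$, and let a family, numbers\/ $s,n$ and a non-empty open set\/ $U$ be
given. Then, one difference product annihilates all elements of\/ $\cC(s,n)$ with
gap\/ $U$.
\end{theorem}
\begin{proof}
The case $d=1$ is contained in Theorem~\ref{Criterion}. Let $d=2$, let $U$ be a disc,
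and put $N=N(2,s,n)$. It suffices to find $P$ such that no non-zero element of
$\cG(N,N)$ decays. Here, it is essential that $N$ does not depend on $P$.

\smallskip
\emph{Choice of $P$.} For a unit vector $e$, identify $\RR e$ with $\RR$ and put
$I_e=\{\xi\cdot e:\xi\in U\}$. Sections parallel to $e$ are combs over the family of
all $\De_1$-sets, where $\De_1=\{\pm|x|:x\in\De\}$. There are finitely many open
intervals such that each $I_e$ contains one of them. So, Lemma~\ref{Line}(b) holds
for $\cC(2N,N)$ and all $I_e$ with a common $R$. Only finitely many lines $\RR e$
contain a non-zero vector of $\De$ of length at most $R$. For each of them, let $Q_e$
be the difference product along $e$ given by Lemma~\ref{Line}(a) for $\cC(2N,N)$ and
$I_e$. For all other lines, let $Q_e$ be the identity. Let $P$ be the product of all
$Q_e$. For every $e$, and every section $\sigma$ parallel to $e$ of an element of
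$\cC(2N,N)$, we then have
\begin{equation}\label{kill}
   Q_e\sigma \text{ has the gap } I_e \quad\Longrightarrow\quad Q_e\sigma=0 .
\end{equation}

\smallskip
\emph{Absence of decay.} Let $\mu=P\nu\in\cG(N,N)$ decay in the direction $u$, and let
$e\perp u$. By Lemma~\ref{Section}, $\mu$ has the gap $U+\RR u$, and its sections have
the gap $I_e$. By the case $d=1$, a difference product along $e$ annihilates $\mu$.

Let $\fp$ be an idempotent in a minimal left ideal of the semigroup of ultrafilters on
$\RR e$. Whatever is fixed by $\fp$ is uniformly recurrent under $\RR e$, see
\cite[Ch.~19]{HS}. We have $\fp\mu=\mu$. Otherwise, differences of $\mu-\fp\mu$ would
give a non-zero comb $g$, periodic along $e$, with $\fp g=0$, although $\fp g$ is a
translate of $g$.

Next, choose an idempotent $\fq_0$ in the closed semigroup $\varSigma_u\fp$, and put
$\fq=\fp\fq_0$. As $\fq_0\fp=\fq_0$, this is an idempotent in $\varSigma_u$ with
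$\fp\fq=\fq\fp=\fq$. Thus, the comb $\nu'=\fp\nu-\fq\nu\in\cC(2N,N)$ satisfies
\[
   \fp\nu'=\nu',\qquad \fq\nu'=0\qquad\text{and}\qquad P\nu'=\mu .
\]
We claim that $Q_e\nu'$ has the gap $U+\RR u$. Let
$\widehat{\psi}\in C_c^\infty(U+\RR u)$, and suppose that $\psi\ast Q_e\nu'\ne 0$. Since
$\psi\ast\mu=0$, this function is annihilated by the product of those factors of $P$
which are not parallel to $e$. Taking differences, we obtain a bounded uniformly
continuous function $g\ne 0$ with $\fp g=g$, $\fq g=0$ and a period $v\notin\RR e$. Each
translate of $g$ has the form $\alpha_{tv}\alpha_{t'e}\,g$ with $0\le t\le 1$. So,
$\fq g=0$ implies that $0$ lies in the closure of the $\RR e$-orbit of $g$. This
contradicts uniform recurrence and proves the claim.

By Lemma~\ref{Section}(b) and \eqref{kill}, all sections of $Q_e\nu'$ vanish. Hence,
$\mu=P\nu'=0$.
\end{proof}

\section{The main result}\label{SecMain}

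We now return to dynamical systems. Let $\oO$ be a TMDS on $\RR^d$ with invariant
probability measure $m$, and let $T$ be the translation representation on
$L^2(\varOmega,m)$. Let $\cHp$ be the closed span of its eigenfunctions and $\dif$ the
diffraction measure. For a Schwartz function $\psi$, the function
$f_\psi(\omega)=(\psi\ast\omega)(0)$ is continuous on $\varOmega$. We need three results
of Baake and Lenz.
\begin{itemize}
\item The spectral measure of $f_\psi$ is $|\widehat{\psi}|^2\,\dif$. This is
   \cite[Prop.~7]{BL} for compactly supported $\psi$, and follows for Schwartz
   functions by approximation.
\item The space $\cHp\cap C(\varOmega)$ is an algebra which contains the constants and
   is stable under conjugation \cite[Lemma~1]{BL}.
\item Let $\mathcal{V}$ be a closed invariant subspace on which $T$ has pure point
   spectrum. If the products of bounded elements of $\mathcal{V}$ and their conjugates
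   are total, each eigenvalue of $T$ lies in the group generated by those of
   $T|_{\mathcal{V}}$ \cite[Thm.~8]{BL}.
\end{itemize}
For a non-empty open set $U$, let $\cA_U$ be the closed subalgebra of $C(\varOmega)$
generated by the constants, the $f_\psi$ with $\widehat{\psi}\in C_c^\infty(U)$ and their
conjugates.

\begin{lemma}\label{Algebra}
The algebra\/ $\cA_U$ contains each\/ $f\in C(\varOmega)$ which satisfies\/
$f(\omega)=f(\omega')$ whenever\/ $\omega-\omega'$ has the gap\/ $U$. If the restriction
of\/ $\dif$ to\/ $U$ is pure point, then\/ $\cA_U\subset\cHp$.
\end{lemma}
\begin{proof}
The algebra fails to separate $\omega$ and $\omega'$ precisely when $\omega-\omega'$ has
the gap $U$. So, the first claim is the Stone--Weierstra{\ss} theorem on the
corresponding quotient of $\varOmega$. Under the assumption of the second claim, the
generators of $\cA_U$ have pure point spectral measures. They thus lie in the closed
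algebra $\cHp\cap C(\varOmega)$.
\end{proof}

If $\oO$ is an FLC system, the subsets of the supports of its elements form a family
$\XX$. Sorting the points by their weights, we see that all differences
$\omega-\omega'$ belong to the class $\cC(2|W|,0)$ over $\XX$.

\begin{theorem}\label{Main}
Let\/ $\oO$ be an\/ {\rm FLC} system on\/ $\RR^d$ without rows, with invariant probability
measure\/ $m$. Let\/ $U\subset\RR^d$ be any non-empty open set. Then, the following
assertions are equivalent.
\begin{itemize}
\item[\rm (a)] The restriction of\/ $\dif$ to\/ $U$ is pure point.
\item[\rm (b)] The measure\/ $\dif$ is pure point on all of\/ $\RR^d$.
\item[\rm (c)] The spectrum of\/ $T$ is pure point.
\end{itemize}
In this case, every eigenvalue of\/ $T$ is an integer combination of points\/ $\xi\in U$
with\/ $\dif(\{\xi\})>0$.
\end{theorem}
\begin{proof}
The implication (c) $\Longrightarrow$ (b) follows from the formula for the spectral
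measure of $f_\eta$, and (b) $\Longrightarrow$ (a) is trivial.

(a) $\Longrightarrow$ (c). By Theorem~\ref{Unique}, $\omega-\omega'$ has the gap $U$ only
if $\omega=\omega'$. Lemma~\ref{Algebra} then gives $C(\varOmega)=\cA_U\subset\cHp$, and
$C(\varOmega)$ is dense in $L^2(\varOmega,m)$.

For the last statement, let $\mathcal{V}$ be the closed span of the constants and the
$f_\psi$ with $\widehat{\psi}\in C_c^\infty(U)$. The eigenvalues of $T|_{\mathcal{V}}$ are
$0$ and the atoms of $\dif$ in $U$. As $\cA_U=C(\varOmega)$, the third of the quoted
results applies.
\end{proof}

\begin{coro}
For an\/ {\rm FLC} system without rows, the continuous part of\/ $\dif$ is zero or has
support\/ $\RR^d$. \qed
\end{coro}

\begin{theorem}\label{MainPlane}
Let\/ $\oO$ be any\/ {\rm FLC} system on\/ $\RR^2$, and let\/ $U$ be a non-empty open set.
Then, there are non-zero vectors\/ $v_1,\dots,v_k$ with the following property. If\/ $m$
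is an invariant probability measure and the restriction of\/ $\dif$ to\/ $U$ is pure
point, the continuous part of\/ $\dif$ is concentrated on
\[
   \bigcup_{i=1}^k\,\{\xi\in\RR^2 : \xi\cdot v_i\in\ZZ\}.
\]
In particular, $T$ has pure point spectrum if and only if\/ $\dif$ is pure point on some
non-empty open set and on every affine line.
\end{theorem}
\begin{proof}
Let $Q=\nabla_{v_1}\cdots\nabla_{v_k}$ be given by Theorem~\ref{Plane} for
$\cC(2|W|,0)$. Then $Q\omega=Q\omega'$ whenever $\omega-\omega'$ has the gap $U$. As
$f_{Q\eta}(\omega)=(\eta\ast Q\omega)(0)$, Lemma~\ref{Algebra} gives $f_{Q\eta}\in\cHp$.
Hence, the measure
\[
   \prod_{i=1}^k\big|e^{-2\pi i\xi\cdot v_i}-1\big|^2\,
   |\widehat{\eta}(\xi)|^2\dd\dif(\xi)
\]
is pure point, which is the first claim. If $\dif$ is also pure point on each of the
countably many lines in question, it is pure point. The second claim now follows from
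\cite[Thm.~7]{BL}.
\end{proof}

\section{Examples and limitations}\label{SecEx}

We finish by discussing the hypotheses; see \cite{BG} for background on the examples.

\smallskip\noindent
{\bf Remarks.}
(a) Consider a cut and project scheme with Euclidean internal space and injective star
map. Let $\De$ be a model set from this scheme with a bounded window. If a $\De$-set
contained a row, $\De$ would contain infinitely many multiples of one non-zero vector of
the projected lattice. Their star images are unbounded, which is impossible. So,
Theorem~\ref{Main} applies to all systems obtained from such model sets by deleting points
and assigning finitely many weights, with an arbitrary invariant measure.

(b) The theorem is not confined to Meyer sets. Take the non-Pisot inflation
$a\mapsto abbb$, $b\mapsto a$ with tile lengths $\lambda=(1+\sqrt{13})/2$ and $1$. As
$\lambda$ is irrational, the two tiles would occur in one fixed rational proportion between
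any two points of a row. But they have uniform frequencies with irrational ratio. Thus, the
hull is without rows, and so are its Cartesian powers.

(c) For $d\ge 2$, rows cannot be admitted in Theorem~\ref{Main}. Let $(\beta_l)$,
$l\in\ZZ^{d-1}$, be independent fair bits, and translate the Delone set
\[
   \{(k,l)\in\ZZ\times\ZZ^{d-1} : k+\beta_l \text{ is even}\}
\]
by a uniformly distributed vector in $[0,1)^d$. Its indicator function on $\ZZ^d$ is
$\frac12+\frac12(-1)^{k+\beta_l}$. So, the diffraction is
$\frac14\delta_{\ZZ^d}+\frac14\,\delta_{\ZZ+1/2}\otimes\lambda_{d-1}$, with $\lambda_{d-1}$
Lebesgue measure. This also shows that the lines in Theorem~\ref{MainPlane} do occur.

(d) Unlike the theorem of Baake and Lenz, our results do not extend to all translation
bounded measures. Even for Delone sets on the line, pure point diffraction near the origin
does not imply pure point spectrum \cite{Bj}.

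(e) We leave open whether Theorem~\ref{MainPlane} holds for $d\ge 3$, with hyperplanes in
place of lines. Theorem~\ref{Criterion} is valid in every dimension. So, it would be enough
to find a difference product $P$ for which no non-zero element of $\cG(N,N)$ decays. What is
missing in our argument is an analogue of Lemma~\ref{Line}(a) for sections of dimension at
least two.

\end{document}
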